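\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMC}{Theorem C}
\newtheorem*{THMD}{Theorem D}
\newtheorem*{borel}{Borel's Normal Number Theorem}
\newtheorem*{dimbound}{Upper Bound for Hausdorff Dimension}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\WD}{w_{\D}}
\newcommand{\btilde}{\widetilde{B}}
\newcommand{\HD}{\operatorname{HD}}

\begin{document}

\title[Lee--Yang Zeros for the Cayley Tree]{An Elementary Approach to the Limiting Measure of Lee--Yang Zeros for the Cayley Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}


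\begin{abstract}
Chio, He, Ji, and Roeder found the support of the limiting measure of Lee--Yang zeros for the Ising Model on the Cayley Tree and showed that the measure is singular. They also computed its pointwise dimension, and the critical exponent of the free energy, at Lebesgue almost every point of the support. We give short, self-contained proofs of all of these results. In place of partial hyperbolicity, H\"older holonomies, large deviations, thermodynamic formalism, and rigidity, we use Borel's theorem on normal numbers, a product over $k$-th roots, and one second moment estimate. The argument also shows that the whole measure has Hausdorff dimension less than one, including near the edges of its support.
\end{abstract}

\maketitle

\section{Introduction}

We give new proofs of the four main theorems of Chio--He--Ji--Roeder \cite{CHJR} on the Lee--Yang zeros of the Cayley Tree. Fix a branching number $k\geq 2$. The rooted tree $\Gamma_0$ is a single vertex, and $\Gamma_n$ is obtained by joining a new root to the roots of $k$ copies of $\Gamma_{n-1}$. Taking $k+1$ copies in the last step gives the full tree $\widehat\Gamma_n$. Our starting point is the same renormalization formula as in \cite{MH,BM,CHJR}.

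\begin{proposition}\label{PROP:RENORM}
Let $0\leq t<1$ and
\[
B_{z,t,k}(w):=z\left(\frac{w+t}{1+tw}\right)^k .
\]
The Lee--Yang zeros of $\Gamma_n$ and of $\widehat\Gamma_n$ are simple. They are the points $z$ of the unit circle $\T$ at which, respectively,
\[
B_{z,t,k}^n(z)=-1 \qquad\text{and}\qquad B_{z,t,k+1}\circ B_{z,t,k}^{n-1}(z)=-1 .
\]
\end{proposition}

\noindent
A superscript placed on $B$ always indicates an iterate. We first recall the definitions and the earlier work. The theorems are stated in Section~\ref{SEC:MAIN}.

\subsection{Lee--Yang Zeros}
Consider the Ising Model with free boundary conditions on a finite graph $(V,E)$, with coupling $J>0$, field $h$, and temperature $T>0$. In the variables $z=e^{-2h/T}$ and $t=e^{-2J/T}$, its partition function is $z^{-|V|/2}t^{-|E|/2}$ times
\[
Z(z,t):=\sum_{\sigma:V\to\{\pm1\}} z^{\#\{v\,:\,\sigma(v)=-1\}}\; t^{\#\{\{u,v\}\in E\,:\,\sigma(u)\neq\sigma(v)\}} .
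\]
For fixed $t\in[0,1]$ this is a monic polynomial in $z$ of degree $|V|$. Its roots are the \emph{Lee--Yang zeros}.

\subsection{Limiting Measure $\mu_t$ of Lee--Yang Zeros}
Give equal mass to each zero of the $n$-th tree, with total mass one. We will see that these measures converge weakly to a measure $\mu_t$ on $\T$, which is the same for the rooted and the full trees. (For $t=1$ we have $Z=(1+z)^{|V|}$, so $\mu_1$ is the Dirac mass at $-1$.) In the normalization of \cite{CHJR}, the limiting free energy is
\begin{equation}\label{EQ:FREE}
F(z,t)=-2T\int_\T\log|z-\zeta|\,d\mu_t(\zeta)+T\big(\log|z|+\log t\big),\qquad |z|\neq 0,1 .
\end{equation}
We identify $z=e^{i\phi}$ with $\phi$ and write $S_t$ for the support of $\mu_t$. The \emph{Hausdorff dimension} $\HD(\mu_t)$ is the infimum of the Hausdorff dimensions of Borel sets of full measure. The \emph{pointwise dimension} at $\phi\in S_t$ is the following limit, when it exists:
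\[
d_{\mu_t}(\phi):=\lim_{\delta\to0}\frac{\log\mu_t([\phi-\delta,\phi+\delta])}{\log 2\delta}.
\]

\subsection{Work of M\"uller-Hartmann--Zittartz, Barata--Marchetti, and Chio--He--Ji--Roeder}
Let $t_c:=\frac{k-1}{k+1}$ be the critical temperature. For $0<t<t_c$, M\"uller-Hartmann and Zittartz \cite{MZ} found that the free energy is singular at $z=1$, with exponent $\log k/\log\big(k\frac{1-t}{1+t}\big)$. M\"uller-Hartmann \cite{MH} identified this exponent with $d_{\mu_t}(0)$. For the rooted binary tree, Barata and Marchetti \cite{BM} proved that the zeros become dense in $\T$ when $t<t_c$ and avoid an explicit arc when $t>t_c$.

The global description of $\mu_t$ in Theorems A--D below is due to Chio, He, Ji, and Roeder \cite{CHJR}. Peters and Regts \cite{PR} independently proved that the zeros are dense outside the zero-free arc, and they showed that this arc is zero-free for every graph of maximum degree at most $k+1$. We know of no earlier proof of Theorems B--D other than the one in \cite{CHJR}.

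\subsection{Main Results}\label{SEC:MAIN}
The theorems hold for every $k\geq2$ and for both versions of the tree. For $t_c\leq t<1$, define $\theta_\bullet\in[0,\pi)$, $w_\bullet:=e^{i\theta_\bullet}$, and $\phi_e(t)$ by
\begin{equation}\label{EQ:EDGE}
\cos\theta_\bullet=\frac{(k-1)-(k+1)t^2}{2t},\qquad
\phi_e(t):=\operatorname{Arg}\left(w_\bullet\Big(\frac{1+tw_\bullet}{w_\bullet+t}\Big)^k\right),
\end{equation}
and let $\phi_e(1):=\pi$.

\begin{THMA}\leavevmode
\begin{itemize}
\item[{\rm(i)}] If $0\leq t\leq t_c$, then $S_t=\T$.
\item[{\rm(ii)}] If $t_c<t<1$, then $S_t=\T\setminus(-\phi_e(t),\phi_e(t))$.
\item[{\rm(iii)}] If $t_c<t\leq1$, then none of the trees $\Gamma_n,\widehat\Gamma_n$ has a Lee--Yang zero in $(-\phi_e(t),\phi_e(t))$.
\end{itemize}
\end{THMA}

\begin{THMB}
If $0<t<1$, then $\HD(\mu_t)<1$. Consequently, the restriction of $\mu_t$ to any interval in $S_t$ has Hausdorff dimension less than one, and no point of $S_t$ has a neighborhood on which $\mu_t$ is absolutely continuous.
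\end{THMB}

\noindent
In \cite{CHJR} the dimension bound is proved on compact intervals in the interior of $S_t$, so our statement is slightly stronger when $t>t_c$.

\begin{THMC}
Let $0<t<1$. On a subset $S_t^+$ of full Lebesgue measure in $S_t$ we have
\begin{equation}\label{EQ:CHI}
d_{\mu_t}(\phi)=\frac{\log k}{\chi_{\phi,t}}>1,\qquad\text{where}\qquad
\chi_{\phi,t}:=\log\frac{k(1-t^2)}{|1+t\WD|^2}
\end{equation}
and $\WD$ is the unique fixed point of $B_{e^{i\phi},t,k}$ in the open unit disk $\D$. On a dense subset $S_t^-$ of $S_t$, the pointwise dimension exists and satisfies $0<d_{\mu_t}(\phi)<1$.
\end{THMC}

\begin{THMD}
Let $0<t<1$ and $\phi\in S_t^+\cup S_t^-$. Then some real analytic $g:(0,\infty)\to\R$ satisfies
\[
\lim_{r\to1}\frac{\log|F(re^{i\phi},t)-g(r)|}{\log|r-1|}=d_{\mu_t}(\phi).
\]
Thus the radial critical exponent is $\log k/\chi_{\phi,t}>1$ on $S_t^+$, and it is less than one on $S_t^-$.
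\end{THMD}

\begin{remark}
Formulas \eqref{EQ:EDGE} and \eqref{EQ:CHI} correct two computational slips in the arXiv text of \cite{CHJR}. The quantities they describe are the same as there.

First, $w_\bullet$ is obtained in \cite{CHJR} as a root of $k(1-t^2)w=(w+t)(1+tw)$. The roots are $e^{\pm i\theta_\bullet}$, in agreement with \cite{PR}, but their real part is printed with the opposite sign.

Second, $\chi_{\phi,t}$ is defined in \cite[Section 7]{CHJR} as the Lyapunov exponent of the absolutely continuous invariant measure of $B_{z,t,k}$. That measure is harmonic measure seen from $\WD$. On $\T$, the function $\log|B_{z,t,k}'(w)|$ agrees with the harmonic function $\log\big(k(1-t^2)/|1+tw|^2\big)$, so the exponent has the value given in \eqref{EQ:CHI}. The closed form printed in \cite{CHJR} is
\[
2\pi\log\left|\frac{k(1-t^2)\WD(1-t\WD)}{(\WD+t)(1+t\WD)(t-\WD)}\right| .
\]
It comes from applying Jensen's Formula with unnormalized arc length and a simple critical point at $t$, whereas the critical point is $-t$ and has multiplicity $k-1$. Since $\WD\sim zt^k$ as $t\to0$, the printed expression is $2\pi\log(kt^{k-2})+o(1)$, which is incompatible with $\log k/\chi_{\phi,t}>1$.
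\end{remark}

\subsection{Main technical difficulty}
In Proposition~\ref{PROP:RENORM}, the point $z$ selects both the map and the initial condition. An ergodic theorem for one map says nothing about the single orbit of that map that we need. In \cite{CHJR} this is overcome by moving sets of initial conditions to the diagonal $w=z$ along the central foliation of a partially hyperbolic skew product. The holonomy is only H\"older continuous, so the exceptional sets must first be shown to have dimension less than one. For Theorem~B this uses uniqueness of equilibrium states, the Ledrappier--Young Formula, and Shub--Sullivan rigidity. For Theorem~C it uses large deviations, through the Special Ergodic Theorem of \cite{KRM}.

We work directly with the orbit $w_n(z):=B^n_{z,t,k}(z)$ as a function of $z$, so no exceptional set has to be moved. There are three steps.
\begin{enumerate}
\item If this orbit has Lyapunov exponent $L>0$, then $d_{\mu_t}=\log k/L$. This follows from monotonicity and the Mean Value Theorem.
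\item A multiple of the distribution function of $\mu_t$ codes the orbit as an orbit of $x\mapsto kx$. Borel's theorem therefore gives $L$ at $\mu_t$-almost every point, and an explicit product shows that $L>\log k$ there.
\item Each $w_n$ is holomorphic in the disk and has modulus one on $\T$. As a result, the products whose integrals are the correlations at lag $\ell$ contain only frequencies $\geq\ell$, apart from fixed smooth factors and an exponentially small error. A second moment estimate then gives $L$ at Lebesgue almost every point.
\end{enumerate}
No result of \cite{CHJR} is used. Beyond basic real and complex analysis, we quote only the two textbook facts stated at the beginning of Section~\ref{SEC:THMB}.

\subsection{Connection with dynamics of Blaschke Products and families of expanding maps}
Several ingredients come from earlier work. The facts about Blaschke Products in Section~\ref{SEC:COMPLEX} are classical (see \cite{PRS}), and we locate the non-repelling fixed points on $\T$ as in \cite{PR}. The function $H_\phi$ of Section~\ref{SEC:REAL} is the usual semiconjugacy of a circle covering to its linear model \cite{Shub}. Its level curves play the role of the central foliation of \cite{CHJR}. Counting zeros with a lift that is monotone in both variables is the method of \cite[Section 3]{CHJR}, and the trapping interval in Section~\ref{SEC:THMA} goes back to \cite{BM}. The subtraction of a Taylor polynomial in Section~\ref{SEC:THMD} is M\"uller-Hartmann's idea \cite{MH}, also followed in \cite{CHJR}; we only shorten the computation.

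Step (1) is a parameter version of the familiar relation between dimension, entropy, and Lyapunov exponent; see \cite{DGV} for related estimates on bifurcation measures. Step (2) is analogous to the use of typical external angles for the Mandelbrot set \cite{Smirnov}, and its product formula is in the spirit of the Manning--Przytycki formula \cite{Przytycki}. Conclusions like that of Step (3) were proved for families of piecewise expanding maps by Schnellmann \cite{Schnellmann}, who compares partitions of parameter space and phase space following Benedicks and Carleson. Our argument is closer to Weyl's second moment method \cite{Weyl} and to the work of Ferreira and Nicolau \cite{FN}. They read off correlations from Taylor coefficients for compositions of inner functions that fix the origin and do not depend on the initial point.

\subsection{Plan for the paper}
Sections~\ref{SEC:COMPLEX} and~\ref{SEC:REAL} collect the dynamical facts we need and give a formula for $\mu_t$, from which Theorem~A follows in Section~\ref{SEC:THMA}. Step (1) is Section~\ref{SEC:DIM}. Steps (2) and (3) give Theorems B and C in Sections~\ref{SEC:THMB} and~\ref{SEC:THMC}. Theorem~D is proved in Section~\ref{SEC:THMD}, and Proposition~\ref{PROP:RENORM} in Appendix~\ref{SEC:APP}.

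\subsection{Basic Notations Used}
Unless stated otherwise, $t\in[0,1)$ is fixed. We write
\[
M(w):=\frac{w+t}{1+tw},\qquad B_z(w):=zM(w)^k,\qquad w_n(z):=B_z^n(z).
\]
The map $M$ is an automorphism of $\D$, and $M(e^{i\theta})=e^{ib(\theta)/k}$, where $b:\R\to\R$ is given by
\begin{equation}\label{EQ:DERIV}
b(0)=0,\qquad b'(\theta)=\frac{k(1-t^2)}{|1+te^{i\theta}|^2}.
\end{equation}
The function $b$ is odd and increasing, and $b(\theta+2\pi)=b(\theta)+2\pi k$. For $z=e^{i\phi}$ we have $|B_z'(e^{i\theta})|=b'(\theta)$, and the map $B_z$ and the orbit $w_n(z)$ lift to
\[
\btilde_\phi(\theta):=\phi+b(\theta),\qquad \theta_n(\phi):=\btilde_\phi^n(\phi).
\]
Each $\theta_n$ is continuous and strictly increasing. Finally, let
\[
U_t:=\T\ \text{ if } t<t_c,\qquad U_t:=\T\setminus[-\phi_e(t),\phi_e(t)]\ \text{ if } t\geq t_c .
\]

\section{Basic Complex Dynamics for $B_z$}\label{SEC:COMPLEX}

By \eqref{EQ:DERIV}, $b'>1$ everywhere when $t<t_c$. When $t\geq t_c$, the subset of $[-\pi,\pi]$ on which $b'\leq1$ is $[-\theta_\bullet,\theta_\bullet]$. The odd function $\theta-b(\theta)$ increases on this interval, so $0\leq\theta_\bullet-b(\theta_\bullet)<\pi$, and \eqref{EQ:EDGE} becomes
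\begin{equation}\label{EQ:PHIE}
\phi_e=\theta_\bullet-b(\theta_\bullet).
\end{equation}
In particular, $\theta-b(\theta)$ maps $[-\theta_\bullet,\theta_\bullet]$ onto $[-\phi_e,\phi_e]$.

\begin{proposition}\label{PROP:FIXED}\leavevmode
\begin{itemize}
\item[{\rm(i)}] For $z\in U_t$, the map $B_z$ has a unique fixed point $\WD(z)$ in $\D$. It depends smoothly on $z$.
\item[{\rm(ii)}] For each compact $X\subset U_t$ there are $C>0$ and $\rho<1$ such that $|B_z^n(w)-\WD(z)|\leq C\rho^n$ for all $z\in X$, $|w|\leq\frac12$, and $n\geq0$.
\item[{\rm(iii)}] For each $z\in U_t$, we have $\min_\T|(B_z^n)'|\to\infty$ as $n\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $z=e^{i\phi}\in U_t$. A fixed point $e^{i\theta}$ satisfies $\phi\equiv\theta-b(\theta)\pmod{2\pi}$, so by the discussion above its multiplier $b'(\theta)$ exceeds one. Thus these fixed points are simple. Moreover, $\btilde_\phi(\theta)-\theta$ crosses each level in $2\pi\mathbb Z$ only upwards, hence exactly once. This function gains $2\pi(k-1)$ over a period, so there are exactly $k-1$ fixed points on $\T$. A rational map of degree $k$ has $k+1$ fixed points on the sphere, counted with multiplicity, so there is one off $\T$. As $B_z$ commutes with $w\mapsto1/\overline w$, there is a fixed point $\WD\in\D$.

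Conjugating $B_z$ by $\psi_z(w):=(w-\WD)/(1-\overline{\WD}w)$ gives a map $\check B_z(w)=wD_z(w)$, where $D_z$ is a Blaschke Product of degree $k-1\geq1$. Since $|D_z|<1$ in $\D$, the fixed point is unique and attracting, and the Implicit Function Theorem gives (i).

For (ii), choose $r<1$ with $|\psi_z(w)|\leq r$ for $z\in X$ and $|w|\leq\frac12$. Let $\rho<1$ be the maximum of $|D_z(w)|$ over $z\in X$ and $|w|=r$. Then $|\check B_z^n(w)|\leq\rho^n$ for $|w|\leq r$, and the maps $\psi_z^{-1}$, $z\in X$, are uniformly Lipschitz on $\D$.

For (iii), the argument of $D_z(e^{i\theta})$ has positive derivative, so $|\check B_z'|=1+|D_z'|>1$ on $\T$. Now use the chain rule and the fact that $\psi_z$ is a diffeomorphism of $\T$.
\end{proof}

\section{Basic Real Dynamics for $B_z$}\label{SEC:REAL}

\begin{lemma}\label{LEM:H}
The limit $H_\phi(\theta):=\lim_{n\to\infty}k^{-n}\btilde_\phi^n(\theta)$ exists for all $(\phi,\theta)\in\R^2$. It is jointly continuous, it is nondecreasing in each variable, and
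\begin{equation}\label{EQ:H}
H_\phi(\theta+2\pi)=H_\phi(\theta)+2\pi,\qquad H_\phi(\btilde_\phi(\theta))=kH_\phi(\theta).
\end{equation}
If $\phi\in U_t$, then $H_\phi$ is strictly increasing.
\end{lemma}

\begin{proof}
Consecutive terms of the sequence differ by at most $k^{-n-1}\big(|\phi|+\max_\theta|b(\theta)-k\theta|\big)$, so the convergence is locally uniform. Continuity, monotonicity, and \eqref{EQ:H} follow by passing to the limit. If $\phi\in U_t$ and $\theta<\theta'$, then Proposition~\ref{PROP:FIXED}(iii) gives an $n$ with $\btilde_\phi^n(\theta')\geq\btilde_\phi^n(\theta)+2\pi$. By \eqref{EQ:H}, $k^nH_\phi(\theta')\geq k^nH_\phi(\theta)+2\pi$.
\end{proof}

The function $G(\phi):=H_\phi(\phi)=\lim k^{-n}\theta_n(\phi)$ is continuous and nondecreasing, and \eqref{EQ:H} gives
\begin{equation}\label{EQ:CODING}
H_\phi(\theta_n(\phi))=k^nG(\phi)\qquad\text{for all } n\geq0 .
\end{equation}

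\begin{proposition}\label{PROP:MEASURE}
For both the rooted and the full trees, the limiting measure exists and is given by
\[
\mu_t([\alpha,\beta])=\frac{k-1}{2\pi k}\big(G(\beta)-G(\alpha)\big),\qquad \alpha\leq\beta\leq\alpha+2\pi .
\]
In particular, $\mu_t$ has no atoms.
\end{proposition}

\begin{proof}
The zeros of $\Gamma_n$ are the solutions of $\theta_n(\phi)\equiv\pi\pmod{2\pi}$, so $[\alpha,\beta]$ contains $\frac{1}{2\pi}(\theta_n(\beta)-\theta_n(\alpha))+O(1)$ of them. Divide by the number of vertices, $|V_n|=\frac{k^{n+1}-1}{k-1}$, and let $n\to\infty$. For $\widehat\Gamma_n$, the function $\theta_n$ is replaced by
\begin{equation}\label{EQ:FULL}
\widehat\theta_n(\phi):=\phi+\frac{k+1}{k}\,b(\theta_{n-1}(\phi))=\frac{(k+1)\theta_n(\phi)-\phi}{k},
\end{equation}
and the number of vertices is $\big((k+1)|V_n|-1\big)/k$. The limit is the same.
\end{proof}

\section{Proof of Theorem A}\label{SEC:THMA}

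If $\phi\in U_t$ and $\delta>0$, then Lemma~\ref{LEM:H} gives $G(\phi+\delta)\geq H_\phi(\phi+\delta)>G(\phi)$. Hence $\overline{U_t}\subset S_t$. This proves (i) and reduces (ii) to (iii).

Part (iii) is clear for $t=1$, so let $t_c<t<1$ and $|\phi|\leq\phi_e$. By \eqref{EQ:PHIE}, the interval $[-\theta_\bullet,\theta_\bullet]$ contains $\phi$ and is mapped into itself by $\btilde_\phi$. Therefore $|\theta_n(\phi)|\leq\theta_\bullet<\pi$, which settles the rooted case.

For the full tree, \eqref{EQ:PHIE} and \eqref{EQ:FULL} give $|\widehat\theta_n(\phi)|\leq\theta_\bullet+b(\theta_\bullet)/k$. Suppose that this bound were at least $\pi$. Then $\theta+b(\theta)/k=\pi$ for some $\theta\in[0,\theta_\bullet]$, and $w=e^{i\theta}$ would solve $wM(w)=-1$. This equation says $w^2+2tw+1=0$, that is, $\cos\theta=-t$. However,
\[
\cos\theta+t\geq\cos\theta_\bullet+t=\frac{(k-1)(1-t^2)}{2t}>0 .
\]
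So $|\widehat\theta_n(\phi)|<\pi$, and $\phi$ is not a zero. \qed

\section{Lyapunov Exponents and Pointwise Dimension}\label{SEC:DIM}

In Sections~\ref{SEC:DIM}--\ref{SEC:THMD} we assume that $0<t<1$. The Lyapunov exponent of the orbit $w_n(e^{i\phi})$, when it exists, is
\[
L(\phi):=\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\log b'(\theta_j(\phi)).
\]

\begin{proposition}\label{PROP:DIM}
If $\phi\in U_t$ and $L=L(\phi)$ exists and is positive, then $d_{\mu_t}(\phi)=\log k/L$.
\end{proposition}

\begin{proof}
Fix $\epsilon>0$. For small $\delta>0$, put $I:=[\phi-\delta,\phi+\delta]$ and $\Delta_n:=\theta_n(\phi+\delta)-\theta_n(\phi-\delta)$. Since $\mu_t(I)>0$, the sequence $k^{-n}\Delta_n$ has a positive limit, so there is a first index $N$ with $\Delta_N\geq\epsilon$. By continuity of each $\theta_n$, we have $N\to\infty$ as $\delta\to0$. All error terms below refer to this limit, with $\phi$ and $\epsilon$ fixed. The Mean Value Theorem gives points $\xi_n\in\theta_n(I)$ such that
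\begin{equation}\label{EQ:MVT}
\Delta_0=2\delta,\qquad \Delta_{n+1}=2\delta+b'(\xi_n)\Delta_n .
\end{equation}
In particular, $\epsilon\leq\Delta_N\leq2\delta+\epsilon\max b'$.

We first express $\mu_t(I)$ in terms of $N$. By \eqref{EQ:CODING},
\[
k^N\big(G(\phi+\delta)-G(\phi-\delta)\big)=H_{\phi+\delta}(\theta_N(\phi+\delta))-H_{\phi-\delta}(\theta_N(\phi-\delta)).
\]
The right side is at most $\Delta_N+O(1)$, because $H_\phi(\theta)-\theta$ is jointly continuous and periodic in $\theta$. Replacing both $H_{\phi\pm\delta}$ by $H_\phi$ can only decrease it, so it is at least $\min_\theta\big(H_\phi(\theta+\epsilon)-H_\phi(\theta)\big)>0$. Therefore
\begin{equation}\label{EQ:MASS}
-\log\mu_t(I)=N\log k+O(1).
\end{equation}

Next we express $\delta$ in terms of $N$. Solving \eqref{EQ:MVT} gives
\[
\Delta_N=2\delta\sum_{i=0}^N\ \prod_{j=i}^{N-1}b'(\xi_j).
\]
Let $K$ be a Lipschitz constant for $\log b'$. For $j<N$ we have $|\xi_j-\theta_j(\phi)|<\epsilon$. By the definition of $L$, we also have $\sum_{j<i}\log b'(\theta_j(\phi))=iL+o(N)$, uniformly for $0\leq i\leq N$. So the logarithm of the $i$-th product differs from $(N-i)L$ by at most $K\epsilon N+o(N)$, uniformly in $i$. Since $L>0$, the sum $\sum_{i=0}^Ne^{(N-i)L}$ lies between $e^{NL}$ and $(N+1)e^{NL}$. Hence
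\begin{equation}\label{EQ:LENGTH}
|\log2\delta+NL|\leq K\epsilon N+o(N).
\end{equation}
By \eqref{EQ:MASS} and \eqref{EQ:LENGTH}, every limit point of $\log 2\delta/\log\mu_t(I)$ is within $K\epsilon/\log k$ of $L/\log k$. Since $\epsilon$ was arbitrary, the result follows.
\end{proof}

For example, when $t<t_c$ we have $\theta_n(0)=0$ and $L(0)=\log\big(k\frac{1-t}{1+t}\big)$, which recovers M\"uller-Hartmann's value of $d_{\mu_t}(0)$.

\section{Proof of Theorem B}\label{SEC:THMB}

We use two standard facts; see \cite[Ch.~1, \S8]{KN} and \cite[Prop.~2.3]{Falconer}.

\begin{borel}
For Lebesgue almost every $x\in\R$, the sequence $k^nx$ is equidistributed modulo $2\pi$.
\end{borel}

\begin{dimbound}
If a finite Borel measure on $\R$ has pointwise dimension at most $s$ at every point of a Borel set $Y$, then $\HD(Y)\leq s$.
\end{dimbound}

For each $\phi\in[-\pi,\pi]$, let $\eta_\phi:=\frac1{2\pi}dH_\phi$. This is a probability measure on $\T$ without atoms. Let
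\[
\Lambda(\phi):=\int_\T\log b'\,d\eta_\phi .
\]
The joint continuity of $H$ makes $\eta_\phi$ weakly continuous in $\phi$, so $\Lambda$ is continuous.

\begin{lemma}\label{LEM:MUTYPICAL}
For $\mu_t$-almost every $\phi\in[-\pi,\pi]$, we have $\phi\in U_t$ and $L(\phi)=\Lambda(\phi)$.
\end{lemma}

\begin{proof}
The set $S_t\setminus U_t$ is finite, so $\mu_t(U_t)=1$. By Proposition~\ref{PROP:MEASURE}, $G$ pushes $\mu_t$ forward to normalized Lebesgue measure on $[G(-\pi),G(\pi)]$. Hence $k^nG(\phi)$ is equidistributed modulo $2\pi$ for $\mu_t$-almost every $\phi\in U_t$. Fix such a $\phi$. By Lemma~\ref{LEM:H}, the function $f:=(\log b')\circ H_\phi^{-1}$ is continuous and $2\pi$-periodic. By \eqref{EQ:CODING},
\[
\frac1n\sum_{j<n}\log b'(\theta_j(\phi))=\frac1n\sum_{j<n}f(k^jG(\phi))\longrightarrow\frac1{2\pi}\int_0^{2\pi}f(x)\,dx=\Lambda(\phi).\qedhere
\]
\end{proof}

\begin{lemma}\label{LEM:GAP}
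For every $\phi\in[-\pi,\pi]$, we have $\Lambda(\phi)>\log k$.
\end{lemma}

\begin{proof}
Let $z=e^{i\phi}$. By \eqref{EQ:H}, $B_z$ multiplies by $k$ the $\eta_\phi$-measure of any arc on which it is injective. Therefore
\[
\Lambda(\phi)=\int_\T\frac1k\sum_{B_z(w)=y}\log|B_z'(w)|\;d\eta_\phi(y).
\]
As $w$ runs over the preimages of $y$, the point $v=M(w)$ runs over the $k$-th roots of $y/z$, so $\prod_v(1-tv)=1-t^ky/z$. Since $(1-tv)(1+tw)=1-t^2$, formula \eqref{EQ:DERIV} reads $|B_z'(w)|=k|1-tv|^2/(1-t^2)$. Thus
\[
\Lambda(\phi)-\log k=\int_\T\log\frac{|1-t^ky/z|^{2/k}}{1-t^2}\,d\eta_\phi(y).
\]
The integrand is positive for $y\neq z$, because
\[
|1-t^ky/z|^{2/k}>(1-t^k)^{2/k}\geq1-t^k\geq1-t^2 ,
\]
and $\eta_\phi$ has no atom at $z$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $S_t^-$ be a Borel set of full $\mu_t$-measure on which the conclusion of Lemma~\ref{LEM:MUTYPICAL} holds. By Lemma~\ref{LEM:GAP} and continuity, $\min\Lambda>\log k$. Proposition~\ref{PROP:DIM} now gives
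\begin{equation}\label{EQ:SMINUS}
0<d_{\mu_t}(\phi)=\frac{\log k}{\Lambda(\phi)}\leq\frac{\log k}{\min\Lambda}<1\qquad\text{for all }\phi\in S_t^- .
\end{equation}
So $\HD(\mu_t)\leq\HD(S_t^-)<1$. In particular, $S_t^-$ is a Lebesgue null set, and it meets every neighborhood of every point of $S_t$ in a set of positive $\mu_t$-measure.
\end{proof}

\section{Proof of Theorem C}\label{SEC:THMC}

The set $S_t^-$ has full $\mu_t$-measure, so it is dense in $S_t$, and \eqref{EQ:SMINUS} is the second assertion of the theorem. For the first assertion we must compute $L(\phi)$ Lebesgue almost everywhere.

\begin{proposition}\label{PROP:LEBTYPICAL}
For Lebesgue almost every $z\in U_t$ and every integer $p\geq1$,
\[
\lim_{n\to\infty}\frac1n\sum_{j<n}w_j(z)^p=\WD(z)^p .
\]
\end{proposition}

\begin{proof}
Fix $p$ and a smooth function $\omega\geq0$ on $\T$ with compact support $X\subset U_t$. Put $u_j:=w_j^p-\WD^p$ on $U_t$. We claim that
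\begin{equation}\label{EQ:CORR}
\int_\T\omega\,u_{j+\ell}\,\overline{u_j}\,d\phi=O(\ell^{-2})\qquad\text{for } j\geq0,\ \ell\geq1 .
\end{equation}
Here and below, the implied constants do not depend on $j$ or $\ell$.

Allow the parameter $z$ to enter the disk. The function $(z,w)\mapsto B_z^\ell(w)$ is holomorphic near $\overline\D\times\overline\D$ and maps this set into $\overline\D$. Expand its $p$-th power in $w$:
\begin{equation}\label{EQ:TAYLOR}
\big(B_z^\ell(w)\big)^p=A_0(z)+A_1(z)w+\dots+A_{p-1}(z)w^{p-1}+w^pR(z,w).
\end{equation}
The functions $A_q$ and $R$ depend on $\ell$ and are holomorphic near $\overline\D$ and $\overline\D\times\overline\D$, respectively. They have three properties.
\begin{itemize}
\item[(a)] We have $|R|\leq p+1$ on $\T\times\T$, since $|A_q|\leq1$ by the Cauchy estimates.
\item[(b)] The function $R$ is divisible by $z^\ell$. Indeed, each of the $\ell$ factors in the chain rule for $\partial_wB_z^\ell(w)$ is divisible by $z$. So $z^\ell$ divides the $w$-derivative of the left side of \eqref{EQ:TAYLOR}, and hence the coefficient of $w^q$ for every $q\geq1$.
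\item[(c)] On $X$ we have $A_0=\WD^p+O(\rho^\ell)$, and $A_q=O(\rho^\ell)$ for $1\leq q<p$. This follows from Proposition~\ref{PROP:FIXED}(ii) and the Cauchy estimates on $|w|=\frac12$.
\end{itemize}
Substitute $w=w_j(z)$ in \eqref{EQ:TAYLOR}, and let $Q(z):=R(z,w_j(z))$. Since $|w_j|=1$ on $\T$, property (c) gives $u_{j+\ell}=w_j^pQ+O(\rho^\ell)$ on $X$, and then
\[
u_{j+\ell}\,\overline{u_j}=Q-\overline{\WD}^{\,p}\,w_j^pQ+O(\rho^\ell)\qquad\text{on } X .
\]
Both $Q$ and $w_j^pQ$ are holomorphic near $\overline\D$. By (b), their Fourier coefficients of index less than $\ell$ vanish, and by (a) the others have modulus at most $p+1$. In \eqref{EQ:CORR} these two functions are integrated against the fixed smooth functions $\omega$ and $\omega\overline{\WD}^{\,p}$, whose $m$-th Fourier coefficients are $O(|m|^{-3})$. By Parseval's identity, the integral is $O\big(\sum_{m\geq\ell}m^{-3}\big)+O(\rho^\ell)$. This proves \eqref{EQ:CORR}.

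Expanding the square and using $|u_j|\leq2$ for the diagonal terms, we obtain
\[
\int_\T\omega\,\Big|\frac1n\sum_{j<n}u_j\Big|^2d\phi=O(1/n).
\]
These bounds are summable when $n$ runs over the perfect squares. So the averages tend to zero along the squares, almost everywhere on $\{\omega>0\}$. Since $|u_j|\leq2$ and the ratio of consecutive squares tends to one, they tend to zero along all $n$. To finish, use every $p$ and countably many $\omega$ whose sets $\{\omega>0\}$ cover $U_t$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $S_t^+\subset U_t$ be the set given by Proposition~\ref{PROP:LEBTYPICAL}. It has full Lebesgue measure in $S_t$. By \eqref{EQ:DERIV},
\[
\log b'(\theta_j)=\log\big(k(1-t^2)\big)+2\operatorname{Re}\sum_{p\geq1}\frac{(-t)^p}{p}\,w_j^p .
\]
The series converges uniformly in $j$, so we may average term by term. For $\phi\in S_t^+$ this gives
\[
L(\phi)=\log\big(k(1-t^2)\big)-2\log|1+t\WD|=\chi_{\phi,t}.
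\]
By Proposition~\ref{PROP:DIM}, it remains to check that $0<\chi_{\phi,t}<\log k$. Let $s:=|M(\WD)|^2<1$. The fixed point equation gives $|\WD|^2=s^k$. Also $s>0$, since otherwise $\WD$ would equal both $-t$ and $0$. The identity $1-|M(w)|^2=(1-t^2)(1-|w|^2)/|1+tw|^2$ now yields
\[
e^{\chi_{\phi,t}}=k\,\frac{1-s}{1-s^k}=\frac{k}{1+s+\dots+s^{k-1}}\in(1,k).\qedhere
\]
\end{proof}

\section{Proof of Theorem D}\label{SEC:THMD}

The argument applies at every $\phi$ where $\kappa:=d_{\mu_t}(\phi)$ exists and $0<\kappa<\infty$. Let $\xi(\zeta):=|\zeta-e^{i\phi}|$ for $\zeta\in\T$. Chords and arcs have comparable lengths, so
\begin{equation}\label{EQ:BALL}
\mu_t\{\xi\leq y\}=y^{\kappa+o(1)}\qquad\text{as } y\to0^+ .
\end{equation}
Summing over dyadic ranges of $\xi$ shows that $\int\xi^{-\alpha}d\mu_t<\infty$ for $0\leq\alpha<\kappa$. In particular, $\log\xi$ is integrable.

Put $y:=|r-1|/\sqrt r$. Then $|re^{i\phi}-\zeta|^2=r(\xi^2+y^2)$, so \eqref{EQ:FREE} becomes
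\[
F(re^{i\phi},t)=F_0-T\int_\T\log\left(1+y^2/\xi^2\right)d\mu_t ,
\]
where $F_0:=T\log t-2T\int\log\xi\,d\mu_t$ does not depend on $r$. Let $m\geq0$ be the integer with $2m<\kappa\leq2m+2$, and write
\[
\log(1+x)=P_m(x)+(-1)^mR_m(x),\qquad P_m(x):=\sum_{j=1}^m\frac{(-1)^{j-1}x^j}{j},\qquad R_m(x):=\int_0^x\frac{v^m\,dv}{1+v}.
\]
Since $2m<\kappa$, the function
\[
g(r):=F_0-T\int_\T P_m(y^2/\xi^2)\,d\mu_t
\]
is a polynomial in $y^2=(r-1)^2/r$ with finite coefficients. So it is real analytic on $(0,\infty)$, and $|F-g|=T\int R_m(y^2/\xi^2)\,d\mu_t$.

Let $2m<\alpha<\kappa$. Then $0<m+1-\frac\alpha2<1$, so $v^{m+1-\alpha/2}\leq1+v$ for $v\geq0$. This gives $R_m(x)\leq\frac2\alpha x^{\alpha/2}$. Since $R_m$ is also nonnegative and increasing,
\[
R_m(1)\,\mu_t\{\xi\leq y\}\;\leq\;\frac1T\,\big|F(re^{i\phi},t)-g(r)\big|\;\leq\;\frac2\alpha\,y^\alpha\int_\T\xi^{-\alpha}\,d\mu_t .
\]
Using \eqref{EQ:BALL} and taking $\alpha$ arbitrarily close to $\kappa$, we get $|F-g|=y^{\kappa+o(1)}$. As $y\sim|r-1|$ when $r\to1$, Theorem~D follows from Theorem~C. \qed

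\appendix

\section{Derivation of the Renormalization Formula}\label{SEC:APP}

We prove Proposition~\ref{PROP:RENORM} by the usual conditioning on the root \cite{MH,BM}. Write the polynomial $Z$ of $\Gamma_n$ as $Z_n^++Z_n^-$, according to the spin at the root. Once that spin is fixed, the sum factors over the $k$ subtrees. Thus $Z_0^+=1$, $Z_0^-=z$, and
\[
Z_{n+1}^+=(Z_n^++tZ_n^-)^k,\qquad Z_{n+1}^-=z\,(tZ_n^++Z_n^-)^k .
\]
Let $z\in\T$. Since $|w_n(z)|=1$, we have $1+tw_n(z)\neq0$. By induction, $Z_n^+\neq0$ and $Z_n^-/Z_n^+=w_n(z)$. So the zeros on $\T$ are the solutions of $w_n(z)=-1$.

The vertex counts satisfy $|V_{n+1}|=1+k|V_n|$, and a second induction gives $\theta_n(\phi+2\pi)=\theta_n(\phi)+2\pi|V_n|$. As $\theta_n$ is strictly increasing, $w_n(z)=-1$ has $|V_n|$ distinct solutions on $\T$. This is the degree of $Z$, so these are all of the zeros and they are simple. For $\widehat\Gamma_n$, replace $k$ by $k+1$ in the last step of both inductions. \qed

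\end{document}
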